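\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}

\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\Ll}{\mathbb{L}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\rk}{\operatorname{rank}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

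\begin{document}

\title{On the piecewise isomorphism of toric multiple mirrors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that smooth toric multiple mirrors can be cut into finitely many pairwise isomorphic pieces. If twisted sectors are counted among the pieces, this holds for every reflexive Gorenstein cone, over every field and for every choice of coefficients, and it extends to jet schemes. This strengthens the birationality theorems of Li and Clarke. An example shows that the twisted sectors cannot be omitted.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The construction of Batyrev and Borisov \cite{Bat94,Bor93,BB97} attaches a family of Calabi--Yau complete intersections to a reflexive Gorenstein cone together with a decomposition of its dual degree element. Batyrev and Nill \cite{BN08} observed that one cone may have several decompositions. The same coefficients then define complete intersections $X$ and $\tilde X$ in different toric varieties, called \emph{toric multiple mirrors}. For general coefficients they have the same stringy Hodge numbers \cite{BB96}, and their stacky resolutions are derived equivalent \cite{FK17}. See \cite[Section 2]{BL18} for a survey.

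Batyrev and Nill asked whether $X$ and $\tilde X$ are birational. Li \cite[Theorem 4.10]{Li16} proved this for cones coming from nef-partitions and for general complex coefficients, assuming that $X$, $\tilde X$ and an auxiliary determinantal variety are irreducible of the same dimension. Clarke \cite[Section 5]{Cla17} removed the last assumption, which settled the question. There are parallel results for Berglund--H\"ubsch--Krawitz mirrors \cite{Sho14} and for Landau--Ginzburg mirrors \cite{Pri20}.

The theorems of Li and Clarke compare open subsets of general members. We compare all points of all members. Two varieties are \emph{piecewise isomorphic} if they have finite partitions into pairwise isomorphic locally closed subvarieties. For $X$ in a Gorenstein toric variety $P$, we write $X^{\st}$ for $X$ together with its twisted pieces (Definition \ref{def:stringy}). These are products of affine spaces with the strata of $X$ in the singular locus of $P$.

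\begin{theorem*}
Let $X\subset P$ and $\tilde X\subset\tilde P$ be toric multiple mirrors, associated to an arbitrary reflexive Gorenstein cone and to arbitrary coefficients in an arbitrary field. Then $X^{\st}$ and $\tilde X^{\st}$ are piecewise isomorphic.

Suppose that $P$ is smooth along $X$ and $\tilde P$ is smooth along $\tilde X$, as happens when $X$ and $\tilde X$ are smooth of the expected dimension. Then $X$ and $\tilde X$ are piecewise isomorphic, and so are their $m$-th jet schemes for all $m$.
\end{theorem*}

This is contained in Theorems \ref{main} and \ref{jets}. The piecewise isomorphism can be chosen to extend Li's birational map. Looking only at the pieces of top dimension recovers the birationality of general members, without a nef-partition and in any characteristic (Corollary \ref{birational}). The twisted pieces are necessary: for special coefficients, $X$ and $\tilde X$ can be irreducible threefolds which are not even stably birational (Section \ref{example}). The Calabi--Yau condition, on the other hand, is not needed (Theorem \ref{general}).

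The usual methods stop short of such a statement. Motivic integration compares birational Calabi--Yau manifolds only in a completion of $K_0(\mathrm{Var})[\Ll^{-1}]$, where $\Ll$ is the class of $\Af^1$. Ivorra and Sebag \cite{IS12} asked whether $K$-equivalent varieties are piecewise isomorphic, and our theorem answers this for toric multiple mirrors of every dimension. The Cayley trick gives relations of the form $\Ll^b([X]-[\tilde X])=0$, and for zero loci of non-split vector bundles the factor $\Ll^b$ cannot always be removed \cite{IMOU19}. Even equality in $K_0(\mathrm{Var})$ does not imply piecewise isomorphism \cite{Bor18}, and a birational self-map need not extend to a piecewise automorphism \cite{LS24}.

From \cite{Li16} we take the idea of projecting both varieties to a common torus, over which they are the kernels of a matrix and of its transpose. We apply it to all toric strata at once. The strata lie over different quotients of that torus and do not match one by one, but suitably weighted counts of their fibres agree. The main new ingredient is Proposition \ref{cancel}, which turns this numerical identity into a piecewise isomorphism.

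Section \ref{background} fixes notation. Section \ref{question} formulates the question and gives the example. Section \ref{mainsection} proves the main theorem, and Section \ref{jetsection} treats jet schemes.

\section{Background}\label{background}

\subsection{Piecewise isomorphisms}

A \emph{variety} over a field $k$ is a separated $k$-scheme of finite type. Points are scheme-theoretic, and $\kappa(y)$ is the residue field of $y$. For schemes $V,V'$ of finite type over a Noetherian scheme $B$, we write $V\approx V'$ if they have finite partitions into locally closed subsets which, with their reduced structures, are pairwise isomorphic over $B$. This relation is stable under base change. It gives a bijection of points which preserves residue fields.

A partition and isomorphisms given over the generic point of an integral base extend over a dense open subset. We refer to this fact, combined with Noetherian induction, as \emph{spreading out}. For instance, $V\approx V'$ over $B$ as soon as $V_b\approx V'_b$ over $\kappa(b)$ for every $b\in B$.

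An \emph{arrangement complement} over $k$ is the complement in some $\Af^b_k$ of finitely many affine hyperplanes defined over $k$. A variety $Z$ is \emph{of arrangement type} if it is piecewise isomorphic to a finite disjoint union of arrangement complements. Boolean combinations of affine subspaces are of this type, and so are products of varieties of this type.

By inclusion--exclusion, the class of such a $Z$ in $K_0(\mathrm{Var}_k)$ is a polynomial in $\Ll$. The polynomial is unique, as one sees by descending a relation to a finitely generated ring and counting points over finite fields. From now on $[Z]\in\Zz[q]$ denotes this polynomial. It is additive, multiplicative and invariant under field extension. For an arrangement complement in $\Af^b$ it is monic of degree $b$.

A \emph{split group} is a commutative affine algebraic group having a composition series with factors $\Gm$ and $\mathbb G_{\mathrm a}$. We use three standard facts (\cite[\S 15]{Borel}, \cite[Chapter 14]{Spr98}): quotients of split groups are split; a split group is isomorphic as a variety to some $\Gm^b\times\Af^{b'}$; and its torsors over any extension field are trivial. In particular $[G]=[H][G/H]$ for split groups $H\subset G$. Only split tori are needed before Section \ref{jetsection}.

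\subsection{Toric models of a Laurent polynomial}\label{models}

Let $M,N$ be dual lattices and $T=\spec k[M]$. Fix a finite set $\cA\subset M$ and a Laurent polynomial
\[
W=\sum_{v\in\cA}c_v\chi^v,\qquad c_v\in k.
\]
Any of the $c_v$ may vanish. A \emph{splitting} is a tuple $e=(e_1,\dots,e_s)$, part of a basis of $N$, such that $(\la v,e_i\ra)_i$ is a standard basis vector of $\Zz^s$ for every $v\in\cA$. We say that $v$ lies in \emph{row} $i$ if $\la v,e_i\ra=1$. Put $N_e=N/\sum\Zz e_i$. Its dual lattice is the annihilator $\Ann(e)\subset M$.

Let $\Sigma$ be a fan in $(N_e)_\Rr$ whose toric variety $P$ is Gorenstein. Thus there is a function $a_P$ on the support $|\Sigma|$, integral linear on each cone, which equals $1$ on the primitive ray generators. We write $\tau^\circ$ for the relative interior of $\tau\in\Sigma$, and $O_\tau\subset P$ for its orbit.

\begin{definition}
A \emph{model} of $W$ consists of a splitting $e$, a fan $\Sigma$ as above, and a section $n\mapsto\hat n$ of $N_\Rr\to(N_e)_\Rr$ over $|\Sigma|$ which is integral linear on each cone and satisfies $\la v,\hat n\ra\ge0$ for all $v\in\cA$.
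\end{definition}

For $\tau\in\Sigma$, choose $u_1,\dots,u_s\in M$ vanishing on the lifted cone $\hat\tau$, with $\la u_i,e_j\ra=\delta_{ij}$. The functions
\begin{equation}\label{eq:local}
\sum_{v\text{ in row }i}c_v\chi^{v-u_i},\qquad 1\le i\le s,
\end{equation}
are regular on the affine chart of $\tau$ and are well defined up to units. They define a closed subscheme $X\subset P$, which we also call a model. Its intersection with the open orbit is denoted by $X_{(e)}$. Put
\begin{gather*}
\cC=\Big\{\hat n+\sum b_ie_i \;\Big|\; n\in|\Sigma|,\ b_i\ge0\Big\},\qquad
\partial=\{\hat n\mid n\in|\Sigma|\cap N_e\},\\
a\Big(\hat n+\sum b_ie_i\Big)=a_P(n)+\sum b_i .
\end{gather*}
Every point of $\cC\cap N$ is uniquely the sum of a point of $\partial$ and a nonnegative integral combination of the $e_i$.

Two models of $W$ are called \emph{equivalent} if they have the same set $\cC$ and the same function $a$. Geometrically, $X$ is the zero scheme of a section of a sum of $s$ line bundles. The total space of the dual bundle is a toric variety whose fan has support $\cC$ and log discrepancy function $a$. So equivalence means that the two total spaces are torically $K$-equivalent.

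For $\tau\in\Sigma$ and real $q>1$, put
\begin{equation}\label{eq:h}
h_\tau(q)=(q-1)^{\dim\tau}\sum_{n\in\tau^\circ\cap N_e}q^{-a_P(n)}.
\end{equation}
If $\tau\neq0$, then by Ehrhart reciprocity this is the $h^*$-polynomial of the lattice polytope $\tau\cap\{a_P=1\}$. Hence $h_\tau=\sum_jh_{\tau,j}q^j$ has degree less than $\dim\tau$, constant term $1$ and nonnegative integer coefficients \cite{Sta80}. For smooth cones, including $\tau=0$, we have $h_\tau=1$.

\begin{definition}\label{def:stringy}
The \emph{stringy variety} $X^{\st}$ is the disjoint union, over all $\tau\in\Sigma$ and $j\ge0$, of $h_{\tau,j}$ copies of $(X\cap O_\tau)\times\Af^j$. The terms with $j>0$ are the \emph{twisted pieces}.
\end{definition}

This is the formula of Batyrev and Dais \cite{BD96} for string-theoretic Hodge numbers, read as a variety. The terms with $j=0$ partition $X$. Thus $X^{\st}\approx X$ if $P$ is smooth along $X$.

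\subsection{Reflexive Gorenstein cones}\label{cones}

Dual full-dimensional rational cones $K\subset M_\Rr$ and $K^\vee\subset N_\Rr$ are \emph{reflexive Gorenstein} if there are $\deg^\vee\in N$ and $\deg\in M$ taking the value $1$ on all primitive ray generators of $K$ and $K^\vee$ respectively. The \emph{index} is $s=\la\deg,\deg^\vee\ra$. We take
\[
\cA=\{v\in K\cap M\mid\la v,\deg^\vee\ra=1\},\qquad d=\rk M-2s.
\]
A \emph{decomposition} is an expression $\deg^\vee=e_1+\dots+e_s$ with nonzero $e_i\in K^\vee\cap N$. Each $v\in\cA$ then lies in exactly one row, and no row is empty because $\cA$ spans $M_\Rr$. So $e\colon M\to\Zz^s$ is surjective and $e$ is a splitting.

Let $R_i$ be the convex hull of row $i$, and let $\Sigma_e$ be the normal fan of $R_1+\dots+R_s$ in $(N_e)_\Rr$. Let $\hat n$ be the unique lift of $n$ whose minimum on every $R_i$ is $0$. The next lemma is a form of the results in \cite[Section 2]{BN08} and \cite[Section 2]{BL18}.

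\begin{lemma}\label{conemodel}
These data form a model, with $\cC=K^\vee$ and $a=\la\deg,\cdot\ra$.
\end{lemma}

\begin{proof}
The support function of each $R_i$ is integral linear on the cones of $\Sigma_e$, hence so is the section. A point $\hat n+\sum b_ie_i$ has minimum $b_i$ on $R_i$. Since $\cA$ generates $K$, this gives $\cC=K^\vee$.

Let $n$ be a primitive ray generator of $\Sigma_e$. The span of $\cA\cap\hat n^\perp$ contains an element of each row, and all directions of the facet of $\sum R_i$ normal to $n$. So it is a hyperplane, and $\hat n$ is a primitive ray generator of $K^\vee$. Thus $P$ is Gorenstein, with $a_P(n)=\la\deg,\hat n\ra$. Finally, the $s$ positive integers $\la\deg,e_i\ra$ add up to $s$, so each equals $1$.
\end{proof}

We may replace $\Sigma_e$ by any \emph{crepant} subdivision, that is, one whose primitive ray generators satisfy $a_P=1$. This replaces $X$ by its preimage and changes neither $\cC$ nor $a$.

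\begin{definition}
\emph{Toric multiple mirrors} are two models $X\subset P$ and $\tilde X\subset\tilde P$ of the same $W$, given by decompositions $e,\tilde e$ of $\deg^\vee$ and by crepant subdivisions (possibly trivial) of $\Sigma_e,\Sigma_{\tilde e}$.
\end{definition}

By Lemma \ref{conemodel}, toric multiple mirrors are equivalent models. Their irreducible components have dimension at least $d$. When $K$ comes from a nef-partition, $X_{(e)}$ and $X_{(\tilde e)}$ are the varieties compared in \cite{Li16}.

\section{The main question}\label{question}

\subsection{The question and its motivation}

Multiple mirrors come in two families over the same space of coefficients. One would like to compare every member of the first family with the corresponding member of the second, without discarding any subvariety.

\begin{quote}
Are toric multiple mirrors piecewise isomorphic for all coefficients?
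\end{quote}

The next example shows that for singular ambient varieties this must be asked about $X^{\st}$ rather than $X$.

\subsection{Example}\label{example}

Let $k=\Cc$. Take variables $\xi=(\xi_0,\xi_1,\xi_2)$, $\zeta=(\zeta_0,\zeta_1,\zeta_2)$ and $t_1,t_2,x_1,x_2$. Let $M\subset\Zz^{10}$ be the lattice of Laurent monomials satisfying
\[
\deg_\xi=3\deg_{t_1},\qquad \deg_\zeta=3\deg_{x_2},\qquad
\deg_{t_1}+\deg_{t_2}=\deg_{x_1}+\deg_{x_2},
\]
and let $K$ be the cone where all ten exponents are nonnegative. It is generated by the monomials of
\[
W=t_1x_1f(\xi)+t_1x_2\,h(\xi,\zeta)+c\,t_2x_1+t_2x_2\,g(\zeta),
\]
where $f,g$ are cubic forms and $h$ has bidegree $(3,3)$. The cone $K^\vee$ is generated by the ten exponents, each of which equals $1$ on the product of all the variables. So $K$ is reflexive Gorenstein of index $2$. It comes from a nef-partition, since that product factors as $(t_1x_1\xi_0\xi_1\xi_2)(t_2x_2\zeta_0\zeta_1\zeta_2)$.

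The decompositions $e=(\deg_{t_1},\deg_{t_2})$ and $\tilde e=(\deg_{x_1},\deg_{x_2})$ give
\begin{align*}
X&=\{fx_1+h=cx_1+g=0\}\subset\Pp^2_\xi\times\Pp(1,1,1,3)_{\zeta,x_1},\\
\tilde X&=\{gt_2+h=ct_2+f=0\}\subset\Pp^2_\zeta\times\Pp(1,1,1,3)_{\xi,t_2}.
\end{align*}
For $c\ne0$, both are isomorphic to $\{fg=ch\}\subset\Pp^2\times\Pp^2$.

Now let $c=0$. Let $f,g$ define non-isomorphic smooth cubic curves $E_f,E_g$, and let $h$ be general. The part of $X$ where $f\neq0$ is isomorphic to $(\Pp^2\setminus E_f)\times E_g$. The rest consists of a line bundle over the curve $\{h=0\}\subset E_f\times E_g$ and of the curve $E_f\times\{\zeta=0\}$, so it has dimension $2$. Hence $X$ is an irreducible threefold birational to $\Pp^2\times E_g$. Likewise $\tilde X$ is an irreducible threefold birational to $\Pp^2\times E_f$. These have different Albanese varieties, so \emph{$X$ and $\tilde X$ are not stably birational}. This realizes, for special coefficients, the mechanism described in \cite[Remark 4.2]{Li16}.

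The singular cones of $P$ have $h_\tau=1+q+q^2$. Therefore
\begin{align*}
X^{\st}&\approx X\sqcup(E_f\times\Af^1)\sqcup(E_f\times\Af^2),\\
\tilde X^{\st}&\approx\tilde X\sqcup(E_g\times\Af^1)\sqcup(E_g\times\Af^2).
\end{align*}
On each side, the missing birational type appears as a twisted piece.

\section{The main theorem}\label{mainsection}

\subsection{Results on cancellation}

A common summand cannot in general be cancelled from a piecewise isomorphism \cite{Bor18}. We first show that it can be when its residue fields also occur elsewhere. Exchange arguments like the one below are familiar from the theory of equidecomposability; for other work on cancelling varieties see \cite{Kub13}.

\begin{lemma}\label{absorb}
Let $V,V',E$ be $k$-varieties with $V\sqcup E\approx V'\sqcup E$. Suppose that the residue field of every non-closed point of $E$ is $k$-isomorphic to the residue field of a point of $V$. Then $V\approx V'$.
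\end{lemma}

\begin{proof}
Suppose given two distinct points of $V\sqcup E$ and a $k$-isomorphism of their residue fields. Their closures have the same dimension, so they contain disjoint dense open subsets which are identified by this isomorphism. Interchanging these subsets and fixing everything else is a piecewise automorphism of $V\sqcup E$. We call it an \emph{exchange}.

Let $\phi\colon V'\sqcup E\to V\sqcup E$ be a piecewise isomorphism, and let $\eta$ be a generic point of $E$. We modify $\phi$ so that it fixes $\eta$ and acts trivially on $\kappa(\eta)$. If $\phi(\eta)\ne\eta$, composing with one exchange achieves this. If $\phi(\eta)=\eta$ and $\eta$ is not closed, we first exchange $\eta$ with a point of $V$, which brings us to the previous case. If $\phi(\eta)=\eta$ and $\eta$ is closed, we simply redefine $\phi$ on the piece $\{\eta\}$.

Now $\phi$ is the identity on an open neighbourhood $U$ of $\eta$ in $E$. So $V\sqcup(E\setminus U)\approx V'\sqcup(E\setminus U)$, and we conclude by Noetherian induction on $E$.
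\end{proof}

\begin{lemma}\label{move}
Let $U$ be a $k$-variety, and let $Z\subset U\times\Af^\ell$ be an open subset which surjects onto $U$. Then the residue field of every non-closed point of $U\times\Af^\ell$ is $k$-isomorphic to the residue field of a point of $Z$.
\end{lemma}

\begin{proof}
Let $z$ be such a point, lying over $u\in U$, and put $\kappa=\kappa(u)$. Its coordinates $z_1,\dots,z_\ell$ generate $\kappa(z)$ over $\kappa$. The fibre $Z_u$ contains $\{f\neq0\}$ for some nonzero polynomial $f$ over $\kappa$.

If $\kappa$ is infinite, choose $\lambda\in\kappa^\ell$ with $f(z+\lambda)\ne0$. If $\kappa$ is finite, then some coordinate, say $z_1$, is transcendental over $\kappa$, because $z$ is not closed. So $f(z_1,\cdot)$ is a nonzero polynomial. We take $\lambda_1=0$ and choose $\lambda_2,\dots,\lambda_\ell$ in the infinite ring $\kappa[z_1]$ with $f(z+\lambda)\ne0$. In both cases the coordinates of $z+\lambda$ generate $\kappa(z)$, so they define the required point of $Z_u$.
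\end{proof}

\begin{definition}
Let $S$ be a split group over $k$. A \emph{block} is a morphism of varieties $Z\to S/H$, where $H\subset S$ is a split subgroup, all of whose fibres are of arrangement type over their residue fields. Its \emph{weight} is the function
\[
w_Z\colon S\to\Qq(q),\qquad w_Z(y)=\frac{[Z_{\bar y}]}{[H]},
\]
where $\bar y$ is the image of $y$ in $S/H$. The weight of a finite list of blocks is the sum of their weights. The subgroup $H$ may vary within the list.
\end{definition}

\begin{proposition}\label{cancel}
If two finite lists of blocks have the same weight, then their disjoint unions $V$ and $V'$ are piecewise isomorphic over $k$.
\end{proposition}

\begin{proof}
Call a block \emph{elementary} if it is an open subset of $Y\times\Af^b$, with $Y\subset S/H$ integral and locally closed, whose fibres over $Y$ are all arrangement complements in $\Af^b$. By spreading out, every block can be partitioned into elementary ones. This does not change the weight, so we assume that all blocks are elementary.

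We use induction on the finite multiset of the dimensions of all blocks in the two lists, where one passes to a smaller multiset by replacing an element with finitely many smaller ones. This order is well founded. If both lists are empty, there is nothing to prove.

\smallskip
\emph{Step 1: choice of two blocks.}
The support of the weight of an elementary block is the preimage of $Y$ in $S$, which is irreducible and locally closed. Among the closures of these supports choose one of maximal dimension, say $\Gamma$, with generic point $\eta$. A block has nonzero weight at $\eta$ exactly when the closure of its support is $\Gamma$. In that case its weight at $\eta$ is asymptotic to $q^{b-\dim H}$ as $q\to\infty$.

Comparing leading terms at $\eta$, we find blocks $Z\to S/H$ in the first list and $Z'\to S/H'$ in the second, both with support dense in $\Gamma$, such that
\[
b-\dim H=b'-\dim H'.
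\]

\emph{Step 2: a common enlargement.}
The set $\Gamma$ is stable under $H$ and $H'$, hence under the split group $G=HH'$. So it is the preimage of an irreducible closed subset of $S/G$. Choose a dense open subset $U$ of the latter over which the torsors $S/H\to S/G$ and $S/H'\to S/G$ are trivial. Put
\[
\ell=b+\dim G/H=b'+\dim G/H',\qquad \Omega=U\times\Af^\ell .
\]
Identify $G/H$ with the complement of some coordinate hyperplanes in $\Af^{\ell-b}$. If $Z_U$ is the part of $Z$ over $U$, we get dense open embeddings
\[
Z_U\subset U\times(G/H)\times\Af^b\subset\Omega .
\]
In the same way $Z'_U$ is a dense open subset of $\Omega$. After shrinking $U$, we may assume that $Z_U$ surjects onto $U$.

The complement $E=\Omega\setminus Z_U$ is the union of two blocks. The first is $(U\times(G/H)\times\Af^b)\setminus Z_U$, over $S/H$; its nonempty fibres are $\Af^b$ or unions of hyperplanes. The second is $U\times(\Af^{\ell-b}\setminus(G/H))\times\Af^b$, over $S/G$. At points of $S$ over $U$ we have
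\[
w_{Z_U}+w_E=\frac{q^b}{[H]}+\frac{q^\ell-q^b[G/H]}{[G]}=\frac{q^\ell}{[G]},
\]
and elsewhere this sum is zero. The same holds for $E'=\Omega\setminus Z'_U$. Hence
\begin{equation}\label{eq:weights}
w_{Z_U}+w_E=w_{Z'_U}+w_{E'}.
\end{equation}

\emph{Step 3: induction.}
Put $V_1=V\setminus Z_U$ and $V_1'=V'\setminus Z'_U$. These are again unions of blocks. By \eqref{eq:weights}, the lists $V_1\sqcup E'$ and $V'_1\sqcup E$ have the same weight. They arise from the original lists by replacing $Z$ and $Z'$ with blocks of smaller dimension, which we partition into elementary ones. By induction, $V_1\sqcup E'\approx V_1'\sqcup E$. Therefore
\[
V\sqcup E\sqcup E'\approx\Omega\sqcup V_1\sqcup E'
\approx\Omega\sqcup V_1'\sqcup E\approx V'\sqcup E\sqcup E'.
\]
Both $E$ and $E'$ are closed in $\Omega$. By Lemma \ref{move}, the residue fields of their non-closed points occur in $Z_U\subset V$. So Lemma \ref{absorb} gives $V\approx V'$.
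\end{proof}

\subsection{The strata as blocks}\label{strata}

Let $X$ and $\tilde X$ be equivalent models of $W$, with splittings $e$ and $\tilde e$ of lengths $s$ and $\tilde s$. We say that $v\in\cA$ lies in \emph{column} $j$ if $\la v,\tilde e_j\ra=1$. Let $\cA_{ij}$ be the intersection of row $i$ and column $j$. Put
\[
M_S=\Ann(e,\tilde e),\qquad S=\spec k[M_S],\qquad
\delta=\rk M-s-\tilde s-\dim S .
\]
This is the torus which contains Li's determinantal variety.

For $n\in\cC\cap N$, a field $\kappa\supset k$ and $z\in T(\kappa)$, define an $s\times\tilde s$ matrix and a $\kappa$-variety by
\[
A(n,z)_{ij}=\sum_{v\in\cA_{ij},\ \la v,n\ra=0}c_v\chi^v(z),
\qquad
\cN(n,z)=\{x\in\Gm^{\tilde s}\mid A(n,z)x=0\}.
\]
Interchanging the two models transposes $A(n,z)$ and preserves $S$ and $\delta$.

For $\tau\in\Sigma$ we have $O_\tau=\spec k[M_\tau]$, where $M_\tau=\Ann(e,\hat\tau)$. The sublattice $M_\tau\cap M_S$ is saturated in $M$. So it is the character lattice of $S/H_\tau$ for a subtorus $H_\tau\subset S$, and there is a projection $O_\tau\to S/H_\tau$.

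\begin{lemma}\label{fibre}
The map $X\cap O_\tau\to S/H_\tau$ is a block. If $z\in T(\kappa(y))$ lifts $y\in S$, and $n\in\tau^\circ\cap N_e$, then its weight at $y$ is
\[
(q-1)^{\delta-\dim\tau}\,[\cN(\hat n,z)].
\]
\end{lemma}

\begin{proof}
Saturated sublattices are direct summands, so every point of $S$ or of $S/H_\tau$ lifts to $T$ over its residue field. It therefore suffices to describe the fibre over the image of an arbitrary $z\in T(\kappa)$.

The fibre of $O_\tau$ is the translate by $z$ of the torus with character lattice $\Lambda=M_\tau/(M_\tau\cap M_S)$. Pairing with $\tilde e$ embeds $\Lambda$ in $\Zz^{\tilde s}$, whose standard basis we denote by $\varepsilon_j$. On $O_\tau$, the equations \eqref{eq:local} retain exactly the terms with $v\perp\hat\tau$, that is, with $\la v,\hat n\ra=0$.

Link two columns $j,j'$ if some row contains elements $v,v'\perp\hat\tau$ lying in these columns. In that case $v-v'\in M_\tau$, so $\varepsilon_j-\varepsilon_{j'}\in\Lambda$. Suppose that the equivalence relation generated by the links has $r$ classes, and let $j^*$ be the least element of the class of $j$. The vectors $\varepsilon_j-\varepsilon_{j^*}$ with $j\ne j^*$ lie in $\Lambda$ and are part of a basis of $\Zz^{\tilde s}$. Hence they are part of a basis of $\Lambda$. Let $x_j$ be the corresponding characters, and put $x_{j^*}=1$.

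The terms of the $i$-th equation all lie in columns of one class. Up to a unit, this equation therefore restricts on the fibre to $\sum_jA(\hat n,z)_{ij}x_j$. So the fibre of $X\cap O_\tau$ is $\cN_0\times\Gm^{\rk\Lambda-\tilde s+r}$, where $\cN_0\subset\cN(\hat n,z)$ is given by $x_{j^*}=1$ for all $j$. This is of arrangement type.

Rescaling each class separately gives $\cN(\hat n,z)\cong\cN_0\times\Gm^r$. So the polynomial of the fibre is $(q-1)^{\rk\Lambda-\tilde s}[\cN(\hat n,z)]$. Finally,
\[
\rk\Lambda-\tilde s-\dim H_\tau=\dim O_\tau-\dim S-\tilde s=\delta-\dim\tau .\qedhere
\]
\end{proof}

\subsection{Proof of the main theorem}

We first prove a statement which requires neither reflexivity nor completeness.

\begin{theorem}\label{general}
Let $X$ and $\tilde X$ be equivalent models of a Laurent polynomial over a field, with $s\ge\tilde s$. Then $X^{\st}\times\Af^{s-\tilde s}\approx\tilde X^{\st}$.
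\end{theorem}

\begin{proof}
By Lemma \ref{fibre}, $X^{\st}$ and $\tilde X^{\st}$ are unions of blocks for the same torus $S$. Let $w$ and $\tilde w$ be their weights. Fix $y\in S$ and a lift $z\in T(\kappa(y))$. We treat $q$ as a real number greater than $1$. Then $\sum_{n\in\cC\cap N}q^{-a(n)}$ converges, so all series below converge absolutely. By \eqref{eq:h} and Lemma \ref{fibre},
\begin{equation}\label{eq:total}
w(y)=(q-1)^\delta\sum_{n\in\partial}q^{-a(n)}[\cN(n,z)].
\end{equation}

For a function $F$ on $\cC\cap N$, put
\[
\nabla_eF(n)=\sum_{I\subset\{1,\dots,s\}}(-1)^{|I|}F(n+e_I),\qquad e_I=\sum_{i\in I}e_i,
\]
and define $\nabla_{\tilde e}$ in the same way. The two operators commute. Since $\cC\cap N=\partial+\sum\Zz_{\ge0}e_i$ with unique representations, telescoping gives
\begin{equation}\label{eq:telescope}
\sum_{n\in\partial}F(n)=\sum_{n\in\cC\cap N}\nabla_eF(n)
\end{equation}
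for every absolutely summable $F$.

Now take
\[
F(n)=q^{-a(n)-\rk A(n,z)}.
\]
Let $I\subset\{1,\dots,\tilde s\}$. Because $\la v,n\ra\ge0$ for all $v\in\cA$, the matrix $A(n+\tilde e_I,z)$ is $A(n,z)$ with the columns in $I$ replaced by zero. So the vectors $x\in\ker A(n,z)$ with $x_j=0$ for all $j\in I$ form a space of dimension $\tilde s-|I|-\rk A(n+\tilde e_I,z)$. Moreover $a(n+\tilde e_I)=a(n)+|I|$, because the models are equivalent. Inclusion--exclusion now gives
\begin{equation}\label{eq:ie}
q^{-a(n)}[\cN(n,z)]=q^{\tilde s}\,\nabla_{\tilde e}F(n).
\end{equation}
Combining \eqref{eq:total}, \eqref{eq:telescope} and \eqref{eq:ie}, we obtain
\[
q^{-\tilde s}w(y)=(q-1)^\delta\sum_{n\in\cC\cap N}\nabla_e\nabla_{\tilde e}F(n).
\]
A matrix and its transpose have the same rank, so the right side is symmetric in the two models. Hence $q^{s-\tilde s}w=\tilde w$. The left side is the weight of $X^{\st}\times\Af^{s-\tilde s}$, and Proposition \ref{cancel} applies.
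\end{proof}

\begin{theorem}\label{main}
Let $X\subset P$ and $\tilde X\subset\tilde P$ be toric multiple mirrors, with arbitrary coefficients in an arbitrary field.
\begin{enumerate}
\item We have $X^{\st}\approx\tilde X^{\st}$. The same holds for the universal families over $\spec\Zz[c_v\mid v\in\cA]$.
\item If $P$ is smooth along $X$ and $\tilde P$ is smooth along $\tilde X$, then $X\approx\tilde X$. This applies whenever $X$ and $\tilde X$ are smooth of dimension $d$.
\item Let $U\subset S$ be a locally closed subset over which the projections $X_{(e)}\to S$ and $X_{(\tilde e)}\to S$ are isomorphisms of reduced schemes. Then the piecewise isomorphism can be chosen to extend the resulting identification of the two preimages of $U$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Over a field this is Lemma \ref{conemodel} together with Theorem \ref{general}. Apply it to every residue field of $\spec\Zz[c_v]$ and spread out.

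(2) In this case there are no twisted pieces. Suppose that $X$ is smooth of dimension $d$. It is locally cut out by $s$ equations, so at its geometric points the tangent space of $P$ has dimension at most $d+s=\dim P$. Thus $P$ is smooth along $X$.

(3) The two preimages of $U$ are blocks of the same weight, and what remains after removing them is a union of blocks on each side. Apply Proposition \ref{cancel} to what remains.
\end{proof}

In the situation of \cite[Theorem 4.10]{Li16}, one can take for $U$ a dense open subset of the determinantal variety. So Li's birational map extends to a piecewise isomorphism. In case (2), $X$ and $\tilde X$ have the same class in $K_0(\mathrm{Var}_k)$, with no localization, and the same zeta function if $k$ is finite.

\begin{corollary}\label{birational}
Let $X,\tilde X$ be toric multiple mirrors over a field, taken with their reduced structures.
\begin{enumerate}
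\item Suppose that $X$ is irreducible of dimension $d$ and that its twisted pieces have dimension less than $d$. Then $\tilde X$ is irreducible and birational to $X$.
\item For coefficients in a dense open subset of $\Af^{\cA}$, the varieties $X_{(e)}$ and $X_{(\tilde e)}$ have isomorphic dense open subsets.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) The variety $X^{\st}$ has exactly one point of transcendence degree at least $d$. So the same is true of $\tilde X^{\st}$, with the same residue field. In particular $\tilde X$ is nonempty, and each of its generic points must be that point.

(2) For each $\tau$, every row contains an element orthogonal to $\hat\tau$. So the universal family of the $X\cap O_\tau$ is a subbundle of corank $s$ in the trivial bundle $O_\tau\times\Af^{\cA}$. For general coefficients, it follows that $\dim(X\cap O_\tau)\le d-\dim\tau$. Since $\deg h_\tau<\dim\tau$ for $\tau\ne0$, the points of $X^{\st}$ of transcendence degree $d$ are exactly the generic points of $X_{(e)}$. The same holds for $\tilde X$, and Theorem \ref{main} matches these points.
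\end{proof}

\begin{remark}
The piecewise isomorphism is not canonical, and we do not claim that it commutes with the projections to the tori $S/H_\tau$. Our argument also uses that the two models have the same set $\cC$. It does not cover Berglund--H\"ubsch--Krawitz multiple mirrors, for which these sets generally differ.
\end{remark}

\section{An application to jet schemes}\label{jetsection}

A piecewise isomorphism ignores singularities and nilpotents. To compare these, we apply Proposition \ref{cancel} to jet schemes. We keep the notation of Section \ref{strata} and assume that both fans are simplicial. This can always be arranged by a crepant subdivision.

Fix $m\ge0$ and write $JY$ for the scheme of $m$-jets of $Y$. Equations involving $t$ are read modulo $t^{m+1}$. For a split torus $G$, the group $JG$ is split and $[JG]=\rho^{\dim G}$, where $\rho=(q-1)q^m$. For $0\le\nu\le m+1$, let $J^\nu G\subset JG$ be the subgroup of jets congruent to $1$ modulo $t^\nu$.

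\subsection{Stringy jets}

Let $T_P$ be the torus of $P$. Let $\tau\in\Sigma$ have primitive ray generators $p_\alpha$, and let $n=\sum n_\alpha p_\alpha\in\tau^\circ\cap N_e$. We call $n$ \emph{bounded} if all $n_\alpha\le m+1$. For such $n$ and for $0\le\nu\le m$, let $T_{n,\nu}\subset T_P$ be the subtorus generated by the $p_\alpha$ with $\lceil n_\alpha\rceil\ge m+1-\nu$. Let $H_n\subset JT_P$ be the product of the subgroups $J^\nu T_{n,\nu}$. In a basis adapted to the flag of the $T_{n,\nu}$, it is a direct product of groups $J^\nu\Gm$. Hence it is split, and
\begin{equation}\label{eq:Hn}
[H_n]=q^{\sum\lceil n_\alpha\rceil}(1-q^{-1})^{\#\{\alpha\,\mid\,n_\alpha>m\}}.
\end{equation}
With $u_i$ as in \eqref{eq:local}, define $Z_n\subset JT_P$ by
\[
\sum_{v\text{ in row }i}c_v\,t^{\la v,\hat n\ra}\chi^{v-u_i}=0,\qquad1\le i\le s.
\]
Let $v$ lie in row $i$. If $\chi^{v-u_i}$ is nontrivial on $T_{n,\nu}$, then the integer $\la v,\hat n\ra$ is at least $m+1-\nu$. Therefore
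\begin{equation}\label{eq:invariance}
t^{\la v,\hat n\ra}\chi^{v-u_i}=t^{\la v,\hat n\ra}\quad\text{on }H_n,
\end{equation}
and $Z_n$ is $H_n$-invariant. We put
\[
J^{\st}X=\bigsqcup_{n\text{ bounded}}(Z_n/H_n)\times\Af^{\sum\lceil n_\alpha\rceil-a_P(n)} .
\]
For $m=0$ this is $X^{\st}$.

If $P$ is smooth along $X$, then $J^{\st}X\approx JX$. Indeed, $Z_n$ is empty when $X\cap O_\tau$ is. For smooth $\tau$, sort the jets of $P$ centred on $O_\tau$ by the orders $n_\alpha\in\{1,\dots,m+1\}$ of the coordinates vanishing on $O_\tau$, where order $m+1$ means zero. The resulting parts are the orbits $JT_P/H_n$, and they meet $JX$ in $Z_n/H_n$.

\begin{theorem}\label{jets}
Let $X,\tilde X$ be equivalent models with simplicial fans and $s\ge\tilde s$. Then
\[
J^{\st}X\times\Af^{(m+1)(s-\tilde s)}\approx J^{\st}\tilde X .
\]
In particular, in case (2) of Theorem \ref{main}, the $m$-th jet schemes of $X$ and $\tilde X$ are piecewise isomorphic for every $m$.
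\end{theorem}

\subsection{Proof of Theorem \ref{jets}}

For $n\in\cC\cap N$ and $z\in JT(\kappa)$, we now put
\[
A(n,z)_{ij}=\sum_{v\in\cA_{ij}}c_v\,t^{\la v,n\ra}\chi^v(z),\qquad
\cN(n,z)=\{x\in J\Gm^{\tilde s}\mid A(n,z)x=0\}.
\]

\begin{lemma}\label{jetfibre}
Let $n$ be bounded, and let $\bar H_n$ be the image of $H_n$ in $JS$. Then $Z_n/H_n\to JS/\bar H_n$ is a block. If $z\in JT(\kappa(y))$ lifts $y\in JS$, its weight at $y$ is $\rho^\delta[\cN(\hat n,z)]/[H_n]$.
\end{lemma}

\begin{proof}
The group $\bar H_n$ is split, so every point of $JS/\bar H_n$ lifts to $JT$ over its residue field. Let $z\in JT(\kappa)$, and let $G$ be the torus $\ker(T_P\to S)$. The fibre over the image of $z$ is $Y/H^0$, where
\[
Y=\{\gamma\in JG\mid z\gamma\in Z_n\},\qquad H^0=JG\cap H_n .
\]
The intersection is scheme-theoretic, and $H^0$ need not be smooth or connected.

Use the characters $x_j$ of $G$ from the proof of Lemma \ref{fibre} for the zero cone. Those with $j\ne j^*$ extend to a coordinate system on $G$; call the other coordinates \emph{free}. As in that proof, $Y$ is given by $A(\hat n,z)x=0$, and $[Y]=\rho^\delta[\cN(\hat n,z)]$. To describe the quotient, we embed $H^0$ in a split group which preserves $Y$ and has a linear slice.

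Let $\sim_{-1}$ be the equivalence relation on columns just used. For $0\le\nu\le m$, let $\sim_\nu$ be generated by the pairs of columns of elements $v,v'$ in a common row with $\la v,\hat n\ra,\la v',\hat n\ra\le m-\nu$. Each relation refines the preceding one. Put
\[
Q=\{\gamma\in JG\mid x_j(\gamma)\equiv x_{j'}(\gamma)\bmod t^{\nu+1}
\text{ whenever }j\sim_\nu j'\}.
\]
By \eqref{eq:invariance}, $H^0\subset Q$. Let $v'$ minimize $\la\cdot,\hat n\ra$ on row $i$, and let $j'$ be its column. For $v\in\cA_{ij}$ and $\gamma\in Q$ we have $t^{\la v,\hat n\ra}x_j(\gamma)=t^{\la v,\hat n\ra}x_{j'}(\gamma)$. So $\gamma$ multiplies the $i$-th equation by the unit $x_{j'}(\gamma)$, and $Q$ preserves $Y$.

For $j\ne j^*$, let $\nu_j$ be the first $\nu$ for which $j$ is the least element of its $\sim_\nu$-class, or $m+1$ if there is none. Let $j^-<j$ be the least element of its $\sim_{\nu_j-1}$-class. Iterating $j\mapsto j^-$ leads, within any class, to its least element. Hence $Q$ is defined by the conditions $x_j/x_{j^-}\in J^{\nu_j}\Gm$. These ratios and the free coordinates form a coordinate system on $G$, so $Q$ is split.

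Define $L\subset JG$ by the following conditions: the free coordinates are $1$; $x_j=1$ if $\nu_j=0$; and $x_j$ is a polynomial in $t$ of degree less than $\nu_j$ if $\nu_j>0$. Then multiplication $Q\times L\to JG$ is an isomorphism. Its inverse is computed for increasing $j$, by division and truncation modulo $t^{\nu_j}$. It follows that
\begin{gather*}
Y\cong Q\times(Y\cap L),\qquad Y/H^0\cong(Q/H^0)\times(Y\cap L),\\
JG/H^0\cong(Q/H^0)\times L .
\end{gather*}
The group $Q/H^0$ is split, and $Y\cap L$ is defined by affine-linear equations and inequations in the coefficients of the $x_j$. So $Y/H^0$ is of arrangement type, and $[Y/H^0]=[Y][JG/H^0]/[JG]$.

Finally, the exact sequence of split groups
\[
1\to JG/H^0\to JT_P/H_n\to JS/\bar H_n\to1
\]
gives $[JG/H^0]/[JG]=[\bar H_n]/[H_n]$. So the weight is $[Y]/[H_n]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{jets}]
Every $n'\in\tau^\circ\cap N_e$ is uniquely of the form $n+\sum_{n_\alpha>m}b_\alpha p_\alpha$, with $n\in\tau^\circ$ bounded and $b_\alpha\in\Zz_{\ge0}$. Such a shift changes only exponents $\la v,\hat n\ra$ which already exceed $m$, so it does not change $A(\hat n,z)$. By \eqref{eq:Hn}, the sum of $q^{-a_P(n')}$ over all $n'$ with a given $n$ is $q^{\sum\lceil n_\alpha\rceil-a_P(n)}/[H_n]$. By Lemma \ref{jetfibre}, the weight of $J^{\st}X$ at $y\in JS$ is therefore
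\[
w(y)=\rho^\delta\sum_{n\in\partial}q^{-a(n)}[\cN(n,z)].
\]

Let $r(n)$ be the dimension over $\kappa(y)$ of the image of $A(n,z)$. By the Smith normal form over $\kappa(y)[t]/(t^{m+1})$, it is unchanged by transposition. Put $F(n)=q^{-a(n)-r(n)}$. The matrix $A(n+\tilde e_I,z)$ is $A(n,z)$ with the columns in $I$ multiplied by $t$. So the vectors $x\in\ker A(n,z)$ with $t\mid x_j$ for all $j\in I$ form a space of dimension $(m+1)\tilde s-|I|-r(n+\tilde e_I)$. Inclusion--exclusion and \eqref{eq:telescope} give
\[
q^{-(m+1)\tilde s}w(y)=\rho^\delta\sum_{n\in\cC\cap N}\nabla_e\nabla_{\tilde e}F(n).
\]
The right side is symmetric in the two models. Proposition \ref{cancel}, applied to the split group $JS$, proves the first claim.

For the second, triangulate both fans without adding rays. This does not change the smooth loci of $P$ and $\tilde P$, and so it changes neither $X$ nor $\tilde X$.
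\end{proof}

\begin{corollary}
Let $X,\tilde X$ be toric multiple mirrors over $\Cc$ with $P,\tilde P$ smooth. For every choice of coefficients, the pairs $(P,X)$ and $(\tilde P,\tilde X)$ have the same log canonical threshold.
\end{corollary}

\begin{proof}
By \cite{Mus02}, the threshold of $(P,X)$ is $\dim P-\sup_m\frac{\dim J_mX}{m+1}$, where $J_mX$ is the $m$-th jet scheme. Piecewise isomorphic varieties have the same dimension.
\end{proof}

\end{document}
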